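# The Petersen graph is the only 2-edge-connected cubic graph with circular chromatic index above 7/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph of maximum degree at most 3 has circular chromatic index at most 7/2 unless it contains one of three graphs: the Petersen graph, $K_4$ with a subdivided edge, or a triple edge with a subdivided edge. This removes the hypothesis on short cycles from a theorem of Král', Máčajová, Mazák and Sereni, and proves the strong form of their conjecture. The main tool is a new theorem on perfect matchings that meet a family of overlapping 5-cycles. No computer is used.

## 1. Introduction

Graphs are finite and may have parallel edges but no loops. A *$(p,q)$-edge-colouring* assigns elements of $\mathbb Z_p$ to the edges so that adjacent edges receive colours at cyclic distance at least $q$. The *circular chromatic index* $\chi'_c(G)$ is the least ratio $p/q$ for which $G$ has such a colouring.

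Let $P$ be the Petersen graph, and let $K_2^3$ consist of two vertices joined by three edges. Let $H_1$ and $H_2$ be obtained by subdividing one edge of $K_2^3$ and of $K_4$, respectively. We call $H_1$, $H_2$ and $P$ *exceptional*. It is known that $\chi'_c(H_1)=\chi'_c(H_2)=4$ and $\chi'_c(P)=11/3$; see [1].

### Previous results

The best general upper bound is due to Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani and Zhu.

**Theorem A [1].** *A subcubic graph containing neither $H_1$ nor $H_2$ has $\chi'_c\le 11/3$.*

Kaiser, Král' and Škrekovski [4] obtained the bound $7/2$ for bridgeless cubic graphs of girth at least 14. Král', Máčajová, Mazák and Sereni improved this as follows.

**Theorem B [7].** *A cubic graph that has a 2-factor with no cycle of length 3 or 5 has $\chi'_c\le 7/2$.*

They deduced the bound $7/2$ for subcubic graphs of odd-girth at least 7. They also conjectured that every bridgeless cubic graph other than $P$ has circular chromatic index "strictly less than 11/3, maybe, at most 7/2" [7, Conjecture 1]. To my knowledge, both forms of the conjecture have remained open. In 2026, Mazák and Zrubák [8] named $11/3$ as a likely candidate for a value attained by only finitely many graphs.

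### New results

**Theorem 1.** *A subcubic graph $G$ satisfies $\chi'_c(G)\le 7/2$ if and only if it has no exceptional subgraph.*

**Corollary 2.**

1. *Every 2-edge-connected cubic graph other than $P$ has $\chi'_c\le 7/2$.*
2. *The Petersen graph is the only connected graph with $7/2<\chi'_c<4$. In particular, no graph has circular chromatic index in $(7/2,\,11/3)$.*

The corollary follows because a cubic graph containing $H_1$ or $H_2$ has a bridge, and a vertex of degree at least 4 forces $\chi'_c\ge4$. The constant $7/2$ is best possible, since the flower snark on 12 vertices attains it [2].

The main new ingredient is the following theorem. A matching *meets* a cycle if it contains an edge of that cycle.

**Theorem 3.** *Let $G$ be a 3-edge-connected cubic graph, and let $\mathcal C$ be a set of 5-cycles, any two of which share at most one edge. Let $r$ be a vertex on no member of $\mathcal C$. Then every edge at $r$ lies in a perfect matching that meets every member of $\mathcal C$.*

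Kardoš, Máčajová and Zerafa [5, 6] proved results of this kind for families of vertex-disjoint cycles. From [5] we borrow the idea of an induction with a prescribed edge, using a reduction near that edge which goes back to Voorhoeve [9]. Our cycles may overlap, so we apply the reduction along a whole strip of pentagons at once.

Section 2 proves Theorem 3. Sections 3 and 4 show that a minimal counterexample to Theorem 1 has girth at least 5 and that its 5-cycles pairwise share at most one edge. Theorem 3 then gives a 2-factor to which Theorem B applies.

Besides Theorem B, we use two classical facts:

- Every 3-edge-connected cubic graph on at most ten vertices other than $P$ is 3-edge-colourable (see [3]).
- The dodecahedron is the only cubic map on the sphere whose faces are all pentagons.

## 2. Perfect matchings that meet overlapping pentagons

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. We call $\delta(X)$ a *$k$-cut* if $d(X)=k$. For a perfect matching $M$ of a cubic graph,
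$$d(X)\equiv |X|\equiv |M\cap\delta(X)|\pmod 2 .$$
Call $M$ *thin* if it contains exactly one edge of every 3-cut, or equivalently, if it contains no 3-cut.

In Lemmas 4 and 5, $G$ is a 2-edge-connected cubic graph. The two edges of any 2-cut of $G$ are disjoint.

**Lemma 4.** *Let $\delta(X)$ be a 2-cut, or a 3-cut whose edges are pairwise disjoint. A thin perfect matching $M$ meets every 5-cycle $C$ that has an edge in $\delta(X)$.*

*Proof.* The cycle $C$ contains exactly two edges of the cut. They are disjoint, so $C$ has two vertices on one side and three on the other. Choose the side $X$ so that $|X\cap V(C)|=5-d(X)$. Then $Y=X\setminus V(C)$ has odd size.

Each edge of $\delta(Y)$ is either the edge outside $C$ at a vertex of $X\cap V(C)$, or the edge of $\delta(X)\setminus E(C)$, which exists only when $d(X)=3$. So $d(Y)\le3$, and hence $d(Y)=3$. If $M$ did not meet $C$, it would contain all these edges, the last one by parity. This contradicts thinness. ∎

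The two *pieces* of a 2-cut are obtained by deleting the cut and joining its two ends on each side by a new edge. The two *pieces* of a 3-cut are obtained by contracting one side or the other to a vertex. Perfect matchings of the two pieces *agree* if both or neither use the new edge (for a 2-cut), or if they use the same edge of the cut (for a 3-cut). Agreeing matchings combine into a perfect matching of $G$.

**Lemma 5.** *Let $\delta(X)$ be a 2-cut, or let it be a 3-cut and $G$ be 3-edge-connected. If thin perfect matchings of the two pieces agree, then their combination $M$ is thin.*

*Proof.* Let $\delta(Y)$ be a 3-cut. If one of its sides lies within a side of $\delta(X)$, then it corresponds to a 3-cut of a piece and contains exactly one edge of $M$. Otherwise, the two cuts divide $V(G)$ into four nonempty parts. We use the inequality $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$.

Suppose $d(X)=3$. Complementing $Y$ if necessary, we may assume that $|X\cap Y|$ is even. Then $|X\cup Y|$ is even too, and the inequality gives $4+4\le 6$, a contradiction.

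Suppose $d(X)=2$. Complementing $X$ if necessary, we may assume that $|X\cap Y|$ and $|X\setminus Y|$ are odd. The inequality, applied to $Y$ and to its complement, gives $d(X\cap Y)=d(X\setminus Y)=3$. Thus exactly $(3+3-2)/2=2$ edges join $X\cap Y$ to $X\setminus Y$. They lie in $\delta(X\cap Y)$, so by the first paragraph they are not both in $M$. They also lie in $\delta(Y)$, so $\delta(Y)\not\subseteq M$. ∎

We prove a stronger form of Theorem 3 that allows certain 2-cuts. Given $\mathcal C$, call a vertex *free* if it lies on no member of $\mathcal C$.

**Theorem 6.** *Let $G$ be a 2-edge-connected cubic graph, let $\mathcal C$ be a set of 5-cycles pairwise sharing at most one edge, and let $r$ be a free vertex, called the root. Assume:*

$(*)$ *whenever $r\notin X$ and $d(X)=2$, some edge of $\delta(X)$ has a free end in $X$.*

*Then every edge $e=rt$ lies in a thin perfect matching that meets every member of $\mathcal C$.*

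*Proof.* We use induction on $n=|V(G)|$. Write $V=V(G)$.

### Step 1: 2-cuts

Suppose $\delta(X)=\{x_1y_1,x_2y_2\}$, where $r\notin X$ and $x_1,x_2\in X$. By $(*)$ we may assume that $x_1$ is free. Give each piece the members of $\mathcal C$ lying wholly on its side, and root the pieces at $r$ and $x_1$.

Both pieces satisfy $(*)$. Indeed, let $Y$ avoid the root and define a 2-cut of a piece. Then $Y$ defines a 2-cut of $G$ with the same ends in $Y$, unless $y_1,y_2\in Y$, in which case $Y\cup X$ does.

Apply induction to the piece containing $r$, prescribing $e$, or the new edge if $e\in\delta(X)$. Then apply induction to the other piece, prescribing an edge at $x_1$ so that the two matchings agree. Their combination is thin by Lemma 5. By Lemma 4, it also meets the members of $\mathcal C$ that cross the cut.

We may therefore assume that $G$ is 3-edge-connected.

### Step 2: 3-cuts

Suppose that a 3-cut has more than one vertex on each side. Its edges are pairwise disjoint, and its pieces are 3-edge-connected. Proceed as in Step 1, rooting the piece that does not contain $r$ at its contracted vertex. Lemmas 4 and 5 again give the required matching.

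The theorem is trivial for $K_2^3$ and $K_4$. So we may assume that $n\ge6$ and
$$d(X)\ge4\quad\text{whenever }2\le|X|\le n-2. \tag{1}$$
In particular, $G$ is simple and triangle-free, and every perfect matching of $G$ is thin.

Suppose that a member of $\mathcal C$ avoids $t$ and contains a neighbour $x$ of $r$ or $t$. Every perfect matching containing $e$ meets this member at $x$, so we may discard it. Thus we may assume:

**(F)** *Every member of $\mathcal C$ that contains a neighbour of $r$ or $t$ contains $t$.*

### Step 3: 4-cuts when $t$ is free

Let $Y$ satisfy $d(Y)=4$ and $4\le|Y|\le n-4$. By (1), the edges of $\delta(Y)$ are pairwise disjoint. A *closure* of $Y$ is obtained from $G[Y]$ by adding adjacent vertices $p,q$, joining $p$ to two of the four ends of $\delta(Y)$ in $Y$, and joining $q$ to the other two.

Every closure is 3-edge-connected. To see this, consider the side of a cut that avoids $q$. It is $\{p\}$, or $Z$, or $Z\cup\{p\}$, for some nonempty $Z\subseteq Y$. The size of the cut is then $3$, or $d(Z)$, or $d(Z)+3-2j$, where $p$ has $j$ neighbours in $Z$. If $j=2$, then $d(Z)\ge4$ by (1). So the size is always at least 3.

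A closure has fewer than $n$ vertices, so induction applies to it with root $p$. Prescribing $pq$ shows that
$$G[Y]\text{ has a perfect matching meeting all members of }\mathcal C\text{ inside }Y. \tag{2}$$
Statement (2) is also true when $d(Y)=4$ and $|Y|=2$.

Now suppose that $t$ is free and that there is a set
$$X\subseteq V\setminus\{r,t\}\quad\text{with}\quad d(X)=4,\quad 6\le|X|\le n-4. \tag{3}$$
Choose $X$ maximal. Write $\delta(X)=\{x_iy_i:1\le i\le4\}$ with $x_i\in X$. We make four observations.

**(a)** *The edges among $x_1,\dots,x_4$ form a matching $N$, and $N$ extends to a perfect matching $M_0$ of $G[X]$ that meets all members inside $X$.*

If, say, $x_1x_2$ and $x_2x_3$ were edges, then $d(X\setminus\{x_1,x_2,x_3\})\le3$, contrary to (1). So $N$ is a matching. The set $Y=X\setminus V(N)$ has $d(Y)=4$. Add $N$ to the matching given by (2). A member inside $X$ that contains an end of an edge of $N$ contains that edge, because the end has degree 2 in $G[X]$.

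**(b)** *No two non-free vertices among $y_1,\dots,y_4$ are adjacent.*

By (F), such vertices $y_i,y_j$ are neither equal nor adjacent to $r$ or $t$. If they were adjacent to each other, then $X\cup\{y_i,y_j\}$ would satisfy (3), contrary to maximality.

**(c)** *Every member crossing $\delta(X)$ has the form $x_iy_i\,y\,y_jx_j$ with $y\notin X$. Distinct crossing members have disjoint index pairs $\{i,j\}$.*

A crossing member contains exactly two edges of the cut, so its form follows from (b). Two members with the same index pair would share three edges. Distinct pairs are disjoint by (a).

Call a pair $ij$ *feasible* if $G[X]-x_i-x_j$ has a perfect matching that meets all members inside $X$.

**(d)** *After renumbering, the pairs $13$, $14$, $23$, $24$ are feasible.*

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Apply induction to the closure of $X$ in which $p$ is joined to $x_i$ and $x_j$, prescribing $px_i$. The vertex $q$ is matched to $x_k$ or $x_l$, so $ik$ or $il$ is feasible. Hence no index lies in two infeasible pairs, which proves (d).

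Let $G'$ be the closure of $V\setminus X$ with $p$ joined to $y_1,y_2$ and $q$ joined to $y_3,y_4$. Let $\mathcal C'$ consist of the members disjoint from $X$, together with the cycle $p\,y_i\,y\,y_j\,q$ for each crossing member $x_iy_i\,y\,y_jx_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. By (b) and (c), two of these new cycles share only $pq$. So the members of $\mathcal C'$ pairwise share at most one edge. Induction gives a perfect matching $M'\ni e$ of $G'$ that meets them all.

If $pq\in M'$, replace $pq$ by $M_0$. The resulting matching meets every crossing member in an edge of $N$.

Otherwise $M'$ contains edges $py_i$ and $qy_j$. Replace them by $x_iy_i$, $x_jy_j$ and a matching that witnesses the feasibility of $ij$. A crossing member with index pair $12$ or $34$ contains $x_iy_i$ or $x_jy_j$. Any other crossing member is met because $M'$ meets its counterpart in an edge other than $pq$.

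In both cases the non-crossing members are met as well. So we may assume that **if $t$ is free, then no set satisfies (3)**.

### Step 4: removing a strip of pentagons

We define vertices $v_0,w_0$ and an index $m$ in one of two ways.

- **Case α: $t$ is not free.** Put $m=1$ and $v_0=t$. Let $w_0$ be a neighbour of $t$ other than $r$.
- **Case β: $t$ is free.** Put $m=0$ and choose a path $t\,u_0v_0w_0$ avoiding $r$. It exists because $G$ is simple and triangle-free. By (F), $u_0$ is free.

Choose a longest sequence $C_1,\dots,C_k$ of members of $\mathcal C$ of the form
$$C_i=v_{i-1}\,u_i\,v_i\,w_i\,w_{i-1},$$
in which the vertices $v_0,w_0$ and $u_i,v_i,w_i$ $(1\le i\le k)$ are all distinct:

```
v0 -- u1 -- v1 -- u2 -- v2  ...  uk -- vk
|     C1    |     C2    |              |
w0 -------- w1 -------- w2  ...  ----- wk
```

In Case α we have $k\ge1$, since the member through $t$ avoids $r$. In Case β we allow $k=0$. So $I=\{m,\dots,k\}$ is nonempty.

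Let $Q$ be the path $t\,u_mv_m\cdots u_kv_k$. For $i\in I$, let $h_i$ be the edge at $u_i$ that is not in $Q$. Let $g$ be the edge at $v_k$ other than $u_kv_k$ and $v_kw_k$. Some of the edges $g,h_i$ may coincide.

The edge $g$ is not incident with $t$. In Case α this holds because the neighbours of $t$ are $r,u_1,w_0$. In Case β it follows from triangle-freeness if $k=0$, and from (F) if $k\ge1$.

Construct a smaller cubic graph $G'$ as follows.

1. Delete the edges of $Q$ and the edges $v_iw_i$ for $i\in I$.
2. For each $i\in I$, move the end of $h_i$ at $u_i$ to $w_i$.
3. Move the end of $g$ at $v_k$ to $t$.
4. Delete the now isolated vertices $u_i,v_i$ for $i\in I$.

Edges keep their names. There is no loop at $t$. We allow other loops for the moment; they are excluded once $G'$ is shown to be 2-edge-connected.

Put $T=\{v_0,u_1,v_1,\dots,u_k,v_k\}$. The members of $\mathcal C$ that avoid $T$ are 5-cycles of $G'$. Let $\mathcal C'$ consist of those among them that have no edge in a 2-cut of $G'$. Since $G$ is cubic, we have:

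**(W)** *A cycle of $G$ that contains $w_j$ but not $v_j$ contains every edge of the path $w_0\cdots w_k$ incident with $w_j$.*

**Comparing cuts.** Write $\delta'$ and $d'$ for cuts in $G'$. For a nonempty set $X\subseteq V(G')\setminus\{r\}$, put
$$\widetilde X=X\cup\{u_i,v_i: i\in I,\ w_i\in X\}.$$
Let $c$ be the number of consecutive pairs in the sequence $t,w_m,\dots,w_k$ that are separated by $X$.

Exactly $c$ of the deleted edges lie in $\delta(\widetilde X)$. An edge of $G'$ other than $g$ lies in $\delta'(X)$ if and only if it lies in $\delta(\widetilde X)$. The same holds for $g$ when $c$ is even. Therefore
$$d(\widetilde X)\le d'(X)+2\lceil c/2\rceil. \tag{4}$$

Let $W$ be the path $t\,w_0\cdots w_k$ of $G'$ in Case α, and the path $w_0\cdots w_k$ in Case β. Let $\ell=|E(W)\cap\delta'(X)|$. Then $c\le\ell$ in Case α, and $c\le\ell+1$ in Case β.

**$G'$ is 2-edge-connected.** Suppose $d'(X)\le1$. Then $c\le2$, so $d(\widetilde X)\le3$ by (4). Also $c\ge1$, by (4) and the 3-edge-connectivity of $G$.

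By (1), one side of $\delta(\widetilde X)$ is a single vertex. As $c\ge1$, this vertex is one of $t,w_m,\dots,w_k$. It is not $w_i$, which lies on the same side as $v_i$. So it is $t$. But then $d'(X)=d'(\{t\})=3$, a contradiction.

**$(G',\mathcal C',r)$ satisfies $(*)$.** Let $d'(X)=2$. If $\delta'(X)$ contains an edge $w_jw_{j+1}$, then both its ends are free for $\mathcal C'$, by (W) and the definition of $\mathcal C'$. If we are in Case α and $\delta'(X)$ contains the edge $tw_0$ of $W$, then both its ends are free for $\mathcal C'$, by (F) and because $t\in T$.

So assume $\ell=0$. By (4) we have $c\ne0$. Hence we are in Case β, $c=1$, and $X$ separates $t$ from all the $w_i$. If $t\in X$, then $e\in\delta'(X)$ has the free end $t$ in $X$.

Otherwise $\widetilde X\subseteq V\setminus\{r,t\}$ and $|\widetilde X|\ge|X|+2\ge4$. By (1) and (4), $d(\widetilde X)=4$. Step 3 leaves two possibilities.

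- If $|\widetilde X|=4$, then $|X|=2$. Every 5-cycle through a vertex of $X$ has an edge in $\delta'(X)$, so both vertices of $X$ are free for $\mathcal C'$.
- If $|\widetilde X|=n-2$, then $X=V(G')\setminus\{r,t\}$. Let $u^*$ be the neighbour of $t$ in $G$ other than $r$ and $u_0$. It is free by (F), and $u^*\neq v_0$ by triangle-freeness, so it was not deleted. Thus $tu^*\in\delta'(X)$ has a free end in $X$.

**Lifting the matching.** By induction, $G'$ has a thin perfect matching $M'\ni e$ that meets every member of $\mathcal C'$. By Lemma 4, it meets every member of $\mathcal C$ that avoids $T$. Since $g$ is incident with $t$ in $G'$, we have $g\notin M'$. Therefore
$$M=M'\cup\{v_iw_i: i\in I,\ h_i\in M'\}\cup\{u_iv_i: i\in I,\ h_i\notin M'\}$$
is a perfect matching of $G$. It contains $e$ and is disjoint from
$$D=\{v_{i-1}u_i:1\le i\le k\}\cup\{g\}.$$

Suppose that $M$ does not meet some $C\in\mathcal C$. Then $C$ has a vertex in $T$. At each vertex of $C$, both edges outside $M$ belong to $C$. So $C$ contains every edge of $D$ that has an end on $C$. In particular $C\ne C_i$ for all $i$, because the edge of $D$ at $v_i$ is not in $C_i$.

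Suppose that $C$ contains a vertex of $T\setminus\{v_k\}$. Then it contains an edge $v_{i-1}u_i$ with $1\le i\le k$; choose $i$ least. As $C$ shares at most one edge with $C_i$, it does not contain $v_{i-1}w_{i-1}$. So it contains the third neighbour of $v_{i-1}$. If $i=1$, this neighbour is the free vertex $r$ or $u_0$, which is impossible. If $i>1$, it is $u_{i-1}$. Then $C$ contains $v_{i-2}u_{i-1}$, contrary to the choice of $i$.

Hence $V(C)\cap T=\{v_k\}$, and $C$ contains $g$ and $v_kw_k$. If $C$ contained some $w_j$ with $j<k$, then by (W) it would contain $w_{k-1}w_k$ and share two edges with $C_k$. So the other three vertices of $C$ lie outside the strip, and $C_1,\dots,C_k,C$ is a longer sequence. This contradiction completes the proof. ∎

Theorem 3 follows, since $(*)$ is vacuous in a 3-edge-connected graph.

## 3. Colourings of small graphs

From now on, *colouring* means $(7,2)$-edge-colouring. Colours $a,b\in\mathbb Z_7$ are *compatible* if $a-b\notin\{0,\pm1\}$. The triples of pairwise compatible colours are
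$$024,\quad 025,\quad 035,\quad 135,\quad 136,\quad 146,\quad 246.$$
We use two facts repeatedly.

- The maps $x\mapsto\pm x+c$ preserve compatibility. They act transitively on the ordered pairs of colours at any given cyclic distance.
- Any two colours have a common compatible colour, because each colour is compatible with four of the seven.

A *dangling edge* has only one end. To *cut* an edge is to replace it by two dangling edges, one at each of its ends.

Let $P^-$ be $P$ with one vertex deleted. It consists of a hexagon and three further vertices, one joined to each pair of opposite vertices of the hexagon.

**Lemma 7.**

1. *If an edge of an exceptional graph is cut, then any two distinct colours on the dangling edges extend to a colouring.*
2. *If an edge of $P$ is cut and $z$ is any vertex, then there is a colouring in which the dangling edges have colours 0 and 1 and no edge at $z$ has colour 4.*
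3. *Attach a dangling edge to each vertex of degree 2 in $P^-$. The colours $(3,4,0)$ on these edges extend to a colouring, and so do the colours $(a,a,b)$ for all $a,b\in\mathbb Z_7$, in any order.*

*Proof.* Every edge of $H_1$ or $H_2$ lies on a Hamilton cycle, which has odd length. Cut the edge. Colour the resulting path, including its dangling edges, $2,5,\dots,2,5$, and colour the remaining edges 0. The first edge may be recoloured 3 and the last may be recoloured 4. This gives dangling colours at each of the distances 1, 2 and 3, and proves part 1 for $H_1$ and $H_2$.

Write $P$ with outer cycle $x_0x_1x_2x_3x_4$, spokes $x_iy_i$, and inner cycle $y_0y_2y_4y_1y_3$. The table lists colours in the following orders:

- outer edges: $x_0x_1,\ x_1x_2,\ x_2x_3,\ x_3x_4,\ x_4x_0$;
- spokes: $x_0y_0,\dots,x_4y_4$;
- inner edges: $y_0y_2,\ y_2y_4,\ y_4y_1,\ y_1y_3,\ y_3y_0$.

In each row, the colours are pairwise compatible at every vertex except $y_0$.

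| Row | Outer | Spokes | Inner | Colours at $y_0$ |
|---|---|---|---|---|
| 1 | 2 4 6 3 5 | 0 0 1 1 0 | 6 4 2 5 3 | 0, 6, 3 |
| 2 | 2 4 6 3 5 | 0 0 1 1 0 | 3 5 3 5 3 | 0, 3, 3 |
| 3 | 2 4 6 3 5 | 0 0 1 1 0 | 5 3 5 3 5 | 0, 5, 5 |
| 4 | 2 4 6 3 5 | 0 0 1 1 0 | 6 3 5 3 6 | 0, 6, 6 |
| 5 | 2 5 1 6 4 | 0 0 3 3 1 | 0 5 3 5 0 | 0, 0, 0 |

Recall that $P$ is edge-transitive, and that the stabiliser of a vertex induces all permutations of the edges at that vertex.

For part 3, delete $y_0$. Adding 4 to Row 1 gives the dangling colours $4,3,0$. Rows 2–5 give $(a,a,b)$ with $a,b$ at distances $3,2,1,0$.

For part 2, take Row 1, cut $x_0y_0$, and give the dangling edge at $y_0$ colour 1. The outer and inner sequences can each be reversed independently, and the result is still a colouring. So colour 4 can be placed on either $x_1x_2$ or $x_3x_4$, and on either $y_2y_4$ or $y_1y_3$. Some choice avoids $z$.

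This also gives distance 1 in part 1 for $P$. For distances 2 and 3, take Row 3, cut $y_0y_2$, and give the dangling edge at $y_0$ colour 3 or 2. ∎

**Lemma 8.** *Let $z_1z_2\cdots$ be a cycle with one precoloured dangling edge at each vertex. The precolouring extends to the cycle in each of the following cases.*

1. *The cycle has length 4 and the colours are $(a,a',b,b)$. Either $a=a'$, or $\{a,a'\}=\{0,1\}$ and $b\ne4$.*
2. *The cycle has length 6 and the colours are $(b,a,c,c,a',b)$, with $b$ and $c$ compatible. Either $a=a'$, or $\{a,a'\}=\{0,1\}$ and $4\notin\{b,c\}$.*

*Proof.* Colour 3 is compatible with $5,6,0,1$, and colour 5 is compatible with $0,1,2,3$.

(1) If $a=a'$, give $z_2z_3$ and $z_4z_1$ one colour compatible with $a$ and $b$. Each remaining edge then sees at most two colours and can be coloured. In the other case, give $z_2z_3$ and $z_4z_1$ one colour from $\{3,5\}$ compatible with $b$. Give $z_1z_2$ the other colour from $\{3,5\}$, and colour $z_3z_4$ last.

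(2) If $a=a'$, translate so that $a=a'=0$. If now $4\in\{b,c\}$, negate all colours. Then $3\in\{b,c\}$, so $4\notin\{b,c\}$ by compatibility. Thus in both cases we may assume that $a,a'\in\{0,1\}$ and $4\notin\{b,c\}$.

Being compatible, $b$ and $c$ do not both lie in $\{2,3\}$, and do not both lie in $\{5,6\}$. So we can write $\{3,5\}=\{p,q\}$ with $p$ compatible with $b$ and $q$ compatible with $c$. Colour $z_1z_2$ and $z_5z_6$ with $p$, and colour $z_2z_3$ and $z_4z_5$ with $q$. Each remaining edge sees only two colours and can be coloured. ∎

## 4. Proof of Theorem 1

The exceptional graphs have $\chi'_c>7/2$, so the condition is necessary.

For sufficiency, suppose that some subcubic graph has no exceptional subgraph and no colouring. Choose such a graph $G$ with as few vertices as possible and, subject to that, as many edges as possible. Write $V=V(G)$.

An exceptional subgraph of a 2-edge-connected subcubic graph must be the whole graph. Hence every 2-edge-connected subcubic graph with fewer vertices than $G$ is either colourable or exceptional.

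**Claim 1.** *$G$ is 2-edge-connected and has at most one vertex of degree 2.*

*Proof.* Clearly $G$ is connected. If it has a bridge, colour the two sides, extend each colouring to the bridge, and translate one of them so that they agree. So $G$ is 2-edge-connected.

Suppose $x$ and $y$ are distinct vertices of degree 2. By the choice of $G$, adding an edge $xy$ creates an exceptional subgraph. So $G+xy$ is exceptional, and Lemma 7(1) colours $G$. ∎

Denote the vertex of degree 2, if there is one, by $s$.

**Claim 2.** *No 2-cut of $G$ has at least two vertices on each side.*

*Proof.* Let $A$ and $B$ be the sides of such a cut. Its two edges are disjoint, since $G$ is 2-edge-connected. Form its two pieces as in Section 2; they are 2-edge-connected. If both are colourable, translate so that the two new edges have the same colour. This colours $G$.

So we may assume that the piece on $A$ is exceptional. By Lemma 7(1), it suffices to colour $G[B]$ together with the two cut edges so that these two edges get distinct colours.

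Contract $A$ to a vertex of degree 2. If the resulting graph is colourable, we are done. Otherwise it is $H_1$ or $H_2$, so the piece on $B$ is $K_2^3$ or $K_4$. Properly 3-edge-colour this piece with $0,3,5$, giving the new edge colour 0. The two cut edges can then be coloured 0 and 1. ∎

Let $G_0$ be obtained from $G$ by suppressing $s$, or let $G_0=G$ if $G$ is cubic. By Claims 1 and 2, $G_0$ is a 3-edge-connected cubic graph. It is not $K_2^3$, because $G$ is neither colourable nor $H_1$. So $G_0$ and $G$ are simple. Moreover,
$$\text{every 2-factor of }G\text{ contains a cycle of length 3 or 5.} \tag{5}$$
If $G$ is cubic, this is Theorem B. Otherwise, apply Theorem B to two copies of $G$ with an edge joining the two copies of $s$.

**Claim 3.** *$|V|\ge12$.*

*Proof.* Otherwise $G_0$ has at most ten vertices, so it is $P$ or is 3-edge-colourable. Hence $G\neq G_0$, and $G$ arises by subdividing an edge $f=xy$ of $G_0$. If $G_0=P$, then Lemma 7(1) colours $G$. So $G_0$ is 3-edge-colourable. Also $G_0\ne K_4$, since $G\ne H_2$.

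By (5), in every proper 3-edge-colouring of $G_0$, both two-coloured cycles through $f$ have length 4. Fix such a colouring, and let these cycles be $xyy'x'$ and $xyy''x''$. The edges $x'y'$ and $x''y''$ have the colour of $f$. They are distinct, because $G_0$ is simple and is not $K_4$.

Swap the two colours on the first cycle. The two-coloured cycle containing the path $x''xyy''$ now has length at least 6, a contradiction. ∎

For $X\subseteq V$, put
$$\partial(X)=3|X|-2|E(G[X])|.$$
This equals $d(X)+1$ if $s\in X$, and $d(X)$ otherwise. Claims 1 and 2 give:

**(D)** *If $|X|\ge2$ and $|V\setminus X|\ge2$, then $\partial(X)\ge3$. Equality implies that $s\notin X$ and $d(X)=3$.*

**Claim 4.** *No set $X$ with $|X|\in\{3,5\}$ has $\partial(X)\le3$. In particular, $G$ is triangle-free.*

*Proof.* Suppose $X$ is such a set. By (D), $s\notin X$ and $d(X)=3$. The three cut edges have distinct ends in $X$, since removing a common end from $X$ would contradict (D).

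Contracting $V\setminus X$ gives a 3-edge-connected cubic graph on at most six vertices, which is 3-edge-colourable. So any three pairwise compatible colours on $\delta(X)$ extend to $G[X]$. The colours $(3,4,0)$ also extend: take a 3-edge-colouring with $2,5,0$, and change 2 to 3 and 5 to 4 on the cut edges.

The graph $G/X$ is 2-edge-connected and has at least eight vertices, so it is colourable or is $P$. In the first case its colouring extends to $G$. In the second case, put $(3,4,0)$ on the cut and use Lemma 7(3). ∎

**Claim 5.** *A graph obtained from $G$ by deleting at least two vertices and adding at most one edge has no exceptional subgraph, and so is colourable.*

*Proof.* Let $X$ be the vertex set of an exceptional subgraph. For $H_1$ or $H_2$ we get $\partial(X)\le3$ in $G$, contrary to Claim 4. For $P$ we get $\partial(X)\le2$, contrary to (D). ∎

**Claim 6.** *$G$ does not contain $P^-$.*

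*Proof.* Let $X$ be the vertex set of a copy. By (D), the copy is induced and has three leaving edges $x_iy_i$ with $x_i\in X$. Since $|V|\ge12$, the $y_i$ are not all equal; say $y_1\ne y_2$.

Colour $G-X+y_1y_2$ by Claim 5. Give $x_1y_1$ and $x_2y_2$ the colour of the new edge. Give $x_3y_3$ a colour compatible with the other colours at $y_3$. Lemma 7(3) completes the colouring. ∎

**Claim 7.** *$G$ has girth at least 5.*

*Proof.* Let $Z=z_1z_2z_3z_4$ be a 4-cycle. It is induced, by Claim 4. For $z_i\ne s$, let $y_i$ be the neighbour of $z_i$ outside $Z$. Consecutive $y_i$ are distinct.

Suppose first that $s$ lies on $Z$, say $s=z_4$. Colour $G-V(Z)+y_1y_2$ by Claim 5, and give $z_1y_1$ and $z_2y_2$ the colour of the new edge. Give $z_3y_3$ a colour $b$ compatible with the other colours at $y_3$. Apply Lemma 8(1), with an auxiliary dangling edge of colour $b$ at $s$.

Otherwise, let $G'$ be $G-V(Z)$ with new edges $f=y_1y_2$ and $f'=y_3y_4$. By Lemma 8(1), a colouring of $G'$ would extend to $G$. So $G'$ has an exceptional subgraph $H$. By Claim 5, $H$ contains both $f$ and $f'$.

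Counting edges gives $\partial(V(H)\cup V(Z))\le1$, so $V(H)\cup V(Z)=V$. As $|V|\ge12$, we have $G'=H=P$. Cut $f$ and apply Lemma 7(2), with $z$ an end of $f'$. Then $f'$ does not have colour 4, and Lemma 8(1) colours $G$. ∎

**Claim 8.** *Any two 5-cycles of $G$ share at most one edge.*

*Proof.* Suppose that two distinct 5-cycles share at least two edges. Both are induced. Their intersection is thus a proper induced subgraph of each. It has no isolated vertex, since $G$ is subcubic, so it is a path. A common path of three edges would give a 4-cycle, so the path has two edges.

The union of the two cycles is therefore a hexagon $Z=z_1\cdots z_6$ together with a vertex $w$ adjacent to $z_1$ and $z_4$. For $i\in\{2,3,5,6\}$ with $z_i\ne s$, let $y_i$ be the third neighbour of $z_i$. If $w\ne s$, let $w'$ be the third neighbour of $w$. By Claim 7, these neighbours lie outside $V(Z)\cup\{w\}$, and they are distinct except that possibly $y_2=y_5$ or $y_3=y_6$.

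If $s$ lies on $Z$, we may assume by symmetry that $s=z_5$. If $s$ does not lie on $Z$, then by Claim 6 we cannot have both $y_2=y_5$ and $y_3=y_6$. In that case we may assume by symmetry that $y_2\ne y_5$.

Let $G'$ be $G-V(Z)$ with new edges $wy_3$, $wy_6$ and $f=y_2y_5$, where $f$ is omitted if $s=z_5$. Note that $w$ is not adjacent in $G'$ to an end of $f$.

Suppose $G'$ has a colouring. Transfer the colours as follows:

- give $z_1w$ and $z_6y_6$ the colour $b$ of $wy_6$;
- give $z_4w$ and $z_3y_3$ the colour $c$ of $wy_3$;
- give $z_2y_2$ and $z_5y_5$ the colour of $f$.

If $f$ is omitted, instead give $z_2y_2$ a colour compatible with the other colours at $y_2$, and use the same colour on an auxiliary dangling edge at $s$. The colours $b$ and $c$ are compatible, so Lemma 8(2) colours $G$.

Hence $G'$ has an exceptional subgraph $H$. By Claim 5, applied to $G'-w$, it contains $w$. There are three cases.

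*Case $H=H_2$.* The graph $H-w-f$ is a subgraph of $G$ on four vertices, so it has at most three edges. Since $H_2$ has seven edges, $f$ belongs to $H$ and $w$ is adjacent to three of the other four vertices of $H$. Then $w$ is adjacent to an end of $f$, a contradiction.

*Case $H=H_1$.* Here $w$ is adjacent to both other vertices of $H$, so $f$ is not in $H$. The parallel edges of $H$ must then be $wy_3$ and $wy_6$. So $y_3=y_6$, the third vertex of $H$ is $w'$, and $w'y_3\in E(G)$. In the hexagon $z_1\,w\,z_4\,z_3\,y_3\,z_6$ of $G$, the three pairs of opposite vertices have the common neighbours $z_2$, $w'$ and $z_5$. This is a copy of $P^-$, contrary to Claim 6.

*Case $H=P$.* By Claim 6, $H-w$ is not a subgraph of $G$, so $f$ belongs to $H$. Thus $H$ contains all three new edges, and $\partial(V(H)\cup V(Z))=0$. It follows that $G'=P$. Cut $f$ and apply Lemma 7(2) with $z=w$. Then $4\notin\{b,c\}$, and Lemma 8(2) colours $G$. ∎

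**Claim 9.** *There are a vertex $r$ and an edge $e$ at $r$ such that every 5-cycle through $r$ contains $e$. If $s$ exists, they can be chosen with $r$ adjacent to $s$ and $e\ne rs$.*

*Proof.* Suppose $s$ exists, and let $r$ be a neighbour of $s$. By Claim 8, at most one 5-cycle passes through $s$. So the two edges at $r$ other than $rs$ can be named $e,e'$ in such a way that no 5-cycle contains both $rs$ and $e'$. Then $r$ and $e$ are as required.

Suppose $G$ is cubic. If some path of two edges lies in no 5-cycle, let $r$ be its middle vertex and let $e$ be the third edge at $r$.

Otherwise, by Claim 8, every path of two edges lies in exactly one 5-cycle. Gluing a disc to each 5-cycle then gives a connected closed surface of Euler characteristic
$$|V|-\tfrac32|V|+\tfrac35|V|=\tfrac1{10}|V|>1 .$$
The surface is the sphere, so $G$ is the dodecahedron. But the dodecahedron is Hamiltonian, contrary to (5). ∎

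Take $r$ and $e$ from Claim 9, and let $\mathcal C$ be the set of 5-cycles of $G$ that avoid $r$. These cycles also avoid $s$, so they are 5-cycles of $G_0$. By Claim 8 and Theorem 3, $G_0$ has a perfect matching $M\ni e$ that meets them all.

If $s$ exists, the edge of $G_0$ created by suppressing it is incident with $r$ and differs from $e$, so it is not in $M$. Hence $E(G)\setminus M$ is a 2-factor of $G$ in either case.

This 2-factor has no triangle, by Claim 4. It has no 5-cycle, because every 5-cycle of $G$ either contains $e$ or belongs to $\mathcal C$. This contradicts (5) and proves Theorem 1. ∎
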